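\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cP}{{\cal P}}
\newcommand{\cK}{{\cal K}}
\newcommand{\Sol}{\mathop{\rm Sol}}
\begin{document}

\title{\bf BRST construction of Lagrangians for fermionic fields
of arbitrary symmetry type and mass in (A)dS space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a local, real, first order, gauge invariant Lagrangian
for a free spin-tensor field with an arbitrary Young diagram and any
real mass in a constant curvature space of dimension $D\geq3$. The
diagram may have up to $(D-1)/2$ rows, which covers all half-integer
spins. Every coefficient is found in closed form, as a product over
boxes of the diagram. For generic mass we prove that the field
equations are equivalent to the Dirac equation for a transverse
$\gamma$-traceless field. In anti-de Sitter space each column of the
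diagram defines a critical mass. There a part of the fields drops out,
and we prove, for formal power series solutions, that the rest
describes a massless or partially massless field. The flat limit of
this Lagrangian has the Brink--Metsaev--Vasiliev form. The field of
spin $(5/2,3/2,3/2)$ is given as an example.
\end{abstract}

\section{Introduction}

Any Lagrangian theory of higher spin interactions starts from a free
Lagrangian, and in higher dimensions one needs it for every type of
Young symmetry. For totally symmetric massless fermions it was found
by Fang and Fronsdal \cite{FF}. Buchbinder, Krykhtin and Pashnev
\cite{BKP} derived the flat space theory of these fields from a BRST
charge in any dimension. They named mixed symmetry, nonzero mass and
the AdS background among its possible extensions.

In flat space the first two extensions have been carried out for
arbitrary diagrams \cite{flat,constr}. In AdS space the equations of
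motion of general massless fermions are known \cite{M98}. Explicit
fermionic Lagrangians have been found for symmetric \cite{M06,BKR} and
antisymmetric \cite{Rys} spin-tensors, and by Zinoviev for diagrams
with two rows, together with their massless and partially massless
limits \cite{Z}. To our knowledge the last result is the most general
explicit one. In the BRST approach the obstacle is that the constraint
algebra becomes nonlinear \cite{nonlin}. For massless bosons of
general symmetry there is the frame-like formulation \cite{ASV}.

Two other approaches aim at arbitrary diagrams and masses. Biswas and
Siegel \cite{BS} obtained massive actions for general representations
by radial reduction from flat space of dimension $D+1$. The scalar
product inherited from that space, however, does not make the reduced
operator hermitian in AdS space at real mass, where the massless
fields lie (see Section~\ref{Lagr}). Alkalaev and Grigoriev, who found
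BRST equations for all bosonic AdS fields, left the general Lagrangian
as an open problem \cite{AG}, and the ambient Lagrangians of
\cite{BBGG} are for symmetric bosons. More recently Metsaev \cite{M26}
reduced the bosonic problem in the Poincar\'e patch to algebraic
equations for spin operators, and solved them for totally symmetric
fields.

In this paper we make all three extensions of \cite{BKP} at once. Let
$Y$ be a Young diagram with $k\leq(D-1)/2$ rows, and let $h_\alpha$ be
the height of its column number $\alpha$. We put
\begin{equation}
c_\alpha=\alpha-h_\alpha+\frac{D-2}{2},\qquad
M_\alpha^2=m^2-rc_\alpha^2,
\label{c}
\end{equation}
where $m$ is the mass in the Dirac equation and $r$ is the inverse
squared radius, positive for AdS and negative for dS space. The
Lagrangian contains one field of the flat massless type for each
diagram $\lambda$ obtained from $Y$ by deleting the bottom boxes of
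some columns. The set of these columns is denoted by $Y/\lambda$. We
show that the kinetic and mixing terms of this field come with the
factor $\cK_\lambda$, and that its mass parameter is $m\beta_\lambda$,
where
\begin{equation}
\cK_\lambda=\prod_{\alpha\in Y/\lambda}M_\alpha^2
\prod_{\substack{\alpha,\alpha'\in Y/\lambda\\ \alpha\leq\alpha'}}
\Bigl(1+\frac{1}{c_\alpha+c_{\alpha'}}\Bigr),
\qquad
\beta_\lambda=\prod_{\alpha\in Y/\lambda}\Bigl(1+\frac1{c_\alpha}\Bigr).
\label{main}
\end{equation}

Several ingredients are taken from earlier work. These are the
two-component form of the fermionic BRST equations \cite{ST,BKP}, the
ghost-extended $osp(1|2k)$ constraints \cite{constr}, the extra
direction of \cite{BS}, and the description of a massive field by a
set of massless ones \cite{M06,Z}. A commutator with a Casimir
operator also enters the bosonic mass term of \cite{M26}. The new
steps are the identity (\ref{A2}), which replaces the nonlinear
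algebra, its splitting over the columns of $Y$, and the calculation of
(\ref{main}).

Section~\ref{alg} introduces the constraints, and Section~\ref{rep}
describes their representations. The BRST operator and the Lagrangian
are constructed in Section~\ref{Lagr}, and the coefficients
(\ref{main}) are derived in Section~\ref{coef}. In Section~\ref{red}
we determine what the Lagrangian describes. Section~\ref{ex} contains
examples.

\section{Superalgebra of the constraints}\label{alg}

We use tangent indices, $\eta_{\mu\nu}=(-,+,\ldots,+)$ and
$\{\gamma_\mu,\gamma_\nu\}=2\eta_{\mu\nu}$. Let $Y=(n_1,\ldots,n_k)$,
with $n_k\geq1$ and
\begin{equation}
D\geq2k+1.
\label{range}
\end{equation}
Since $so(D-1)$ has rank $[(D-1)/2]$, no half-integer spin is
excluded. Note that $\frac12\leq c_1<c_2<\ldots<c_{n_1}$.

We add one spacelike value to the vector index, $A=(\mu,D)$, and
introduce $k$ families of oscillators
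\begin{equation}
[a_i^A,a_j^{B+}]=\delta_{ij}\eta^{AB},\qquad b_i\equiv a_i^D .
\end{equation}
Repeated row indices are summed, and a dot denotes contraction over
$\mu$. The fields depend on $D$ coordinates only. A field of spin
$s_i=n_i+\frac12$ is a Dirac spinor $\psi(x,a^{\mu+})$ of degree $n_i$
in $a_i^{\mu+}$ which satisfies
\begin{equation}
(\gamma\cdot\nabla-m)\psi=0,\quad
a_i\cdot\nabla\psi=0,\quad
\gamma\cdot a_i\psi=0,\quad
a_i^+\cdot a_j\psi=0\quad(i<j).
\label{Fierz}
\end{equation}
The space of solutions of (\ref{Fierz}) is denoted by $\Sol(Y,m)$.

Next we introduce fermionic ghosts,
$\{\eta_i,\cP_j^+\}=\{\eta_i^+,\cP_j\}=\delta_{ij}$,
$\eta_i|0\rangle=\cP_i|0\rangle=0$, and one commuting variable $q$.
The ghost number $g$ is $1$ for $q,\eta_i,\eta_i^+$ and $-1$ for
$\cP_i,\cP_i^+$. The ghost space $G$ consists of the polynomials in
$q,\eta^+,\cP^+$ modulo the image of
\begin{equation}
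R=q^2+\omega,\qquad \omega=\eta_i^+\eta_i .
\end{equation}
Each element of $G$ has the unique form $f_0+qf_1$, with $f_0,f_1$ in
the ghost Fock space. Its scalar product with $f_0'+qf_1'$ is defined
as $\langle f_0|f_1'\rangle+\langle f_1|f_0'\rangle$. This product is
nondegenerate and pairs ghost number $g$ with $1-g$.

To make the Dirac matrices anticommute with the fermionic ghosts we
double the spinor space and put
\begin{equation}
\Gamma^\mu=\gamma^\mu\otimes\sigma_1\,(-1)^F,\qquad
\Gamma\equiv\Gamma^D=1\otimes\sigma_2\,(-1)^F,
\end{equation}
where $F$ counts $\eta^+$ and $\cP^+$. On the doubled spinors we take
the Dirac product, for which $\gamma^\mu$ is antihermitian, times
$\sigma_2$. Then all $\Gamma^A$ are hermitian. The doubling will be
removed by the condition $\varepsilon=1$, where the hermitian operator
$\varepsilon$ is $\sigma_3$ times the parity in $q$. The spin operator
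and the curvature are
\begin{equation}
S^{AB}=a_i^{A+}a_i^B-a_i^{B+}a_i^A+\tfrac14[\Gamma^A,\Gamma^B],
\qquad [\nabla_\mu,\nabla_\nu]=-rS_{\mu\nu}.
\end{equation}

Our basic objects are the hermitian operators
\begin{equation}
\Lambda^A=\eta_i^+a_i^A+\eta_ia_i^{A+}+q\Gamma^A,\qquad
\{\Lambda^A,\Lambda^B\}=2\eta^{AB}R=0 .
\label{Lambda}
\end{equation}
They commute with $\varepsilon$. With $p_\mu=-i\nabla_\mu$ we have
\begin{equation}
(\Lambda\cdot p)^2=\frac r2\,\Lambda^\mu\Lambda^\nu S_{\mu\nu}.
\label{anomaly}
\end{equation}
For $r=0$ the operator $\Lambda\cdot p$ is the BRST operator of
massless fermions in the two-component form.

The algebraic constraints are built from three mutually anticommuting
sets of odd operators,
\begin{align}
t_i^{(1)}&=\Gamma\cdot a_i,& t_i^{(2)}&=\Gamma b_i,&
t_i^{(3)}&=\eta_i\partial_q-2q\cP_i,\nonumber\\
t_i^{(1)+}&=\Gamma\cdot a_i^+,& t_i^{(2)+}&=\Gamma b_i^+,&
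t_i^{(3)+}&=-\eta_i^+\partial_q-2q\cP_i^+ .
\end{align}
All of them anticommute with $\varepsilon$. The third set commutes
with $R$ and therefore acts on $G$. There
$t_i^{(3)}(f_0+qf_1)=\{\omega,\cP_i\}f_1-2q\cP_if_0$, and $t_i^{(3)+}$
is given by the same formula with $\cP_i^+$. Hence the two are
conjugate to each other.

Each set, and so each sum of sets, obeys the relations of $osp(1|2k)$,
\begin{gather}
\{t_i^+,t_j\}=2E_{ij},\qquad \{t_i,t_j\}=2l_{ij},\qquad
[E_{ij},t_n^+]=\delta_{jn}t_i^+,\nonumber\\
[l_{ij},t_n]=0,\qquad [l_{ij},t_n^+]=\delta_{jn}t_i+\delta_{in}t_j,
\label{osp}
\end{gather}
together with their conjugates. The $gl(k)$ generators are
\begin{gather}
E^{(1)}_{ij}=a_i^+\cdot a_j+\tfrac D2\delta_{ij},\qquad
E^{(2)}_{ij}=b_i^+b_j+\tfrac12\delta_{ij},\nonumber\\
E^{(3)}_{ij}=\eta_i^+\cP_j+\cP_i^+\eta_j-\delta_{ij},
\label{E}
\end{gather}
and $l^{(3)}_{ij}=-\eta_i\cP_j-\eta_j\cP_i$. Further,
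\begin{equation}
\{t_i^{(1)}+t_i^{(2)},\Lambda^A\}=2qa_i^A-\eta_i\Gamma^A
=-\{t_i^{(3)},\Lambda^A\}.
\end{equation}
Thus $\Lambda^\mu$ anticommutes with the odd generators of the sets
$(1+3)$ and $(2)$, while $\Lambda^D$ anticommutes with those of
$(2+3)$ and $(1)$.

The Casimir operator of (\ref{osp}) is
\begin{equation}
C=E_{ij}E_{ji}-kE_{ii}-l_{ij}^+l_{ij}-t_i^+t_i .
\label{C}
\end{equation}
We label it by the sets from which it is built. Normal ordering gives
the usual relation of Howe duality,
\begin{equation}
C_{12}=-\tfrac12S^{AB}S_{AB}+{\rm const},\qquad C_2={\rm const}.
\label{C12}
\end{equation}
To find $C_3$, put $u=\eta_i^+\cP_i$, $v=\eta_i\cP_i^+$,
$z=q\partial_q$ and $Z=\cP_i\cP_i^+$, so that $u+v+z=g+k$. For the
third set $E_{ii}=u-v$ and
\begin{align*}
E_{ij}E_{ji}&=u(k+1-u)+v(k+1-v)+2\omega Z,\\
l_{ij}^+l_{ij}&=-2u(k+1-v)-2\omega Z,\\
t_i^+t_i&=-\omega\partial_q^2+2u(z+1)-2z(k-v)-4q^2Z .
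\end{align*}
This gives $C_3=(g+k)(k+1-g)+R(\partial_q^2+4Z)$. On $G$ the last term
vanishes, and
\begin{equation}
C_3=k(k+1)-g(g-1).
\label{C3}
\end{equation}

\section{Representations of the constraint superalgebra}\label{rep}

Here we collect three properties of the representations of
(\ref{osp}). They are of a standard kind (for the first one compare
\cite{LS}). We derive them because we need the whole range
(\ref{range}).

In all our representations the operators
$E_{ij}-\frac w2\delta_{ij}$ generate a sum of polynomial
representations ${\mathbb S}_\lambda$ of $gl(k)$, with the number $w$
read off from (\ref{E}). The vectors of ${\mathbb S}_\lambda$ are said
to have type $\lambda$ and level $|\lambda|$. Apart from spectator
variables, each level is finite-dimensional. A vector is called
primary if all $t_i$ annihilate it. We assume that
\begin{equation}
w\geq2k-1 .
\label{w}
\end{equation}
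On a primary vector of type $\lambda$ the operator (\ref{C}) equals
$C(\lambda)=\sum_i(\lambda_i+\frac w2)(\lambda_i+\frac w2+1-2i)$.
Adding a box in row $i$ and column $\alpha$ gives
\begin{equation}
C(\lambda+\square)-C(\lambda)=2c(\square),\qquad
c(\square)=\alpha-i+\frac w2>0 .
\label{step}
\end{equation}

{\it First, the representation is a direct sum of irreducible
generalized Verma modules.} The Verma module generated by a primary
${\mathbb S}_\lambda$ contains only types $\kappa\supset\lambda$. By
(\ref{step}) it has no further primary vectors, so it is irreducible.
The primary vectors therefore generate a direct sum $H'$ of such
modules. Suppose that the quotient by $H'$ is nonzero. It then has a
primary vector of some type $\kappa$. Lift it to a vector $v$ of type
$\kappa$ in the generalized eigenspace of $C$ with eigenvalue
$C(\kappa)$. The vectors $t_iv\in H'$ have types $\kappa-\square$, and
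on these all eigenvalues of $C$ in $H'$ are smaller than $C(\kappa)$.
Hence $t_iv=0$ and $v\in H'$, a contradiction.

The space is thus the direct sum of the primary vectors and the
descendants $t_i^+v_i$. The projector on the primary vectors is given,
on vectors of type $\kappa$, by
\begin{equation}
\pi=\prod_{\kappa'\subsetneq\kappa}
\frac{C-C(\kappa')}{C(\kappa)-C(\kappa')} .
\label{pi}
\end{equation}
Descendants are orthogonal to primary vectors, and Verma modules with
different $\lambda$ are orthogonal to each other. So the scalar
product remains nondegenerate on the primary vectors of each type, and
on the $gl(k)$ highest vectors among them.

{\it Second,} for any $k$ primary vectors $v_i$ of type $\lambda$,
\begin{equation}
t_jt_i^+v_i=2(\Omega v)_j,\qquad (\Omega v)_j=E_{ij}v_i .
\label{Omega}
\end{equation}
The operator $\Omega$ is the split Casimir operator of $gl(k)$ on
${\mathbb S}_\lambda\otimes{\mathbb C}^k$. On the component of type
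$\lambda+\square$ it equals $c(\square)$, so it is invertible.

{\it Third, the representation is cofree} over the subalgebra
$\mathfrak u$ spanned by $t_i,l_{ij}$. This means that the map
$v\mapsto(X\mapsto\pi Xv)$ identifies it with the space of linear maps
from $U(\mathfrak u)$ to the primary vectors that vanish in high
degree. The map is injective by irreducibility, and in each Verma
module the dimensions agree level by level.

The third property survives a useful change of generators. Let $t_i'$
obey the relations of $\mathfrak u$, anticommute with $t_j,t_j^+$, and
act nilpotently on each vector. If $t_i$ is replaced by $t_i+t_i'$ in
$X$, the above map changes by a unipotent triangular factor and stays
bijective. Hence the representation is also cofree for $t_i+t_i'$, and
\begin{equation}
\pi:\ \{v:(t_i+t_i')v=0\}\ \longrightarrow\ \{v:t_iv=0\}
\quad\mbox{is an isomorphism.}
\label{iso}
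\end{equation}

\section{Lagrangian for a field of arbitrary symmetry}\label{Lagr}

From now on
\begin{equation}
t_i=t_i^{(1)}+t_i^{(3)},\qquad T_i=t_i+\Gamma b_i .
\end{equation}
The symbols $E_{ij}$, $C$, $\pi$, $\Omega$ and the word ``type'' refer
to the set $t_i$, for which $w=D-2$. The word ``total'' refers to the
set $T_i$, for which $w=D-1$. Both satisfy (\ref{w}). For the bottom
box of column $\alpha$ of $Y$ and $w=D-2$, the number $c(\square)$ is
$c_\alpha$ of (\ref{c}).

Let $W$ be the finite-dimensional space of states which satisfy
\begin{equation}
T_i|\chi\rangle=0,\qquad \varepsilon|\chi\rangle=|\chi\rangle
\label{W}
\end{equation}
and are $gl(k)$ highest vectors of total type $Y$, that is,
\begin{equation}
(E_{ij}+b_i^+b_j)|\chi\rangle
=\delta_{ij}\Bigl(n_i+\frac{D-2}2\Bigr)|\chi\rangle,
\qquad i\leq j\quad\mbox{(no sum)}.
\label{Young}
\end{equation}
Let $V$ be defined by the same conditions with $t_i$ in place of
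$T_i$. By (\ref{iso}), $\pi:W\to V$ is an isomorphism. We write
$\phi=\pi\chi$ and $\chi=J\phi$.

The decomposition into Verma modules of the set $t_i$ gives
$W=\bigoplus W_\lambda$, because the projectors on modules of a given
$\lambda$ commute with $t_i$, $\Gamma$, $b_i$ and $b_i^+$. This sum is
orthogonal, and $V_\lambda=\pi W_\lambda$ is the part of $V$ of type
$\lambda$. By the Pieri rule, $\lambda$ runs over the diagrams
described before (\ref{main}), and the states of $V_\lambda$ have
degree $\ell=|Y|-|\lambda|$ in $b^+$. The operators $\Lambda^\mu$
commute with $\pi$ and preserve every $W_\lambda$.

The remaining component
\begin{equation}
B\equiv\Lambda^D=d+d^++q\Gamma,\qquad
d=\eta_ib_i^+,\quad d^+=\eta_i^+b_i,
\end{equation}
preserves $W$ but changes $\lambda$. Let us find how. For
$\chi\in W_\lambda$, equations (\ref{W}) and (\ref{Omega}) give
\begin{equation}
\chi=\phi-\tfrac12t_i^+\Gamma(\Omega^{-1}b\phi)_i+\ldots,
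\end{equation}
where the omitted terms have degree at most $\ell-2$ in $b^+$. We use
$\{\eta_j,t_i\}=0$, $\{\eta_j,t_i^+\}=-2q\delta_{ij}$ and
$\pi t_i^+=0$. The terms of degrees $\ell+1$ and $\ell$ in $\pi B\chi$
are then
\begin{equation}
\pi B\chi=d\phi+\pi q\Gamma\beta\phi+\ldots,\qquad
\beta\phi=\phi+b_i^+(\Omega^{-1}b\phi)_i .
\label{piB}
\end{equation}
The first term has types $\lambda-\square$, and the second has type
$\lambda$. Since $B$ is hermitian, the other terms can only have types
$\lambda+\square$. Therefore on $W$
\begin{equation}
B=B^0+\sum_\alpha(B_\alpha^-+B_\alpha^+).
\end{equation}
Here $B^0$ preserves $\lambda$, $B_\alpha^-$ deletes the bottom box of
column $\alpha$ of $Y$, and its conjugate $B_\alpha^+$ restores that
box. Let us split the relation $B^2=0$ according to the change of
$\lambda$. The part which preserves $\lambda$ is
\begin{equation}
(B^0)^2+\sum_\alpha\{B_\alpha^+,B_\alpha^-\}=0,
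\label{B2}
\end{equation}
and the other parts say that all remaining anticommutators of
$B^0,B_\alpha^\pm$ vanish. In the same way each of these operators
anticommutes with $\Lambda^\mu$.

Now consider the operator
\begin{equation}
A=\tfrac12[C,B]=\sum_\alpha c_\alpha(B_\alpha^+-B_\alpha^-),
\label{A}
\end{equation}
where we used (\ref{step}). It can be calculated in a second way.
Since (\ref{C}) is at most quadratic in the generators,
\begin{equation}
C_{123}=C_{12}+C_{13}+C_{23}-C_1-C_2-C_3 .
\end{equation}
The operator $B$ commutes with $C_{123}$, $C_{23}$, $C_1$ and $C_2$.
Hence $2A=[C_3,B]-[C_{12},B]$. For $S_\mu=S_{\mu D}$ we have
\begin{equation}
[S_\mu,B]=\Lambda_\mu,\qquad [S_\mu,\Lambda_\nu]=-\eta_{\mu\nu}B,
\qquad [S_\mu,S_\nu]=-S_{\mu\nu},
\label{so}
\end{equation}
and then (\ref{C12}) and (\ref{C3}) give
\begin{equation}
A=\Lambda\cdot S-B\bigl(g+\tfrac D2\bigr).
\end{equation}
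From (\ref{so}) and (\ref{Lambda}) it follows that
\begin{equation}
(\Lambda\cdot S)^2=-\tfrac12\Lambda^\mu\Lambda^\nu S_{\mu\nu}
+B\,\Lambda\cdot S,\qquad \{\Lambda\cdot S,B\}=0 .
\end{equation}
As $\Lambda\cdot S$ raises $g$ by one, the second relation implies
$\{\Lambda\cdot S,B(g+\frac D2)\}=B\,\Lambda\cdot S$. The terms
$B\,\Lambda\cdot S$ thus cancel in $A^2$. Comparing with (\ref{A}), we
obtain
\begin{equation}
\sum_\alpha c_\alpha^2\{B_\alpha^+,B_\alpha^-\}=-A^2
=\tfrac12\Lambda^\mu\Lambda^\nu S_{\mu\nu}.
\label{A2}
\end{equation}

The right-hand side is the structure which spoils nilpotency in
(\ref{anomaly}). In particular, $\Lambda\cdot p+mB+\sqrt rA$ is
nilpotent. This is the kind of operator produced by radial reduction.
It is not hermitian for $r>0$, because $A$ is antihermitian. But
(\ref{B2}) and (\ref{A2}) involve only the products of $B_\alpha^+$
with $B_\alpha^-$, so we may distribute the coefficients between them
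differently. We define
\begin{equation}
Q=\Lambda\cdot p+mB^0+\sum_\alpha
\bigl(B_\alpha^-+M_\alpha^2B_\alpha^+\bigr),
\qquad
K|_{W_\lambda}=\prod_{\alpha\in Y/\lambda}M_\alpha^2 .
\label{Q}
\end{equation}
By (\ref{B2}), (\ref{anomaly}) and (\ref{A2}),
\begin{equation}
Q^2=(\Lambda\cdot p)^2+\sum_\alpha(M_\alpha^2-m^2)
\{B_\alpha^+,B_\alpha^-\}=0 .
\end{equation}
Moreover $B_\alpha^+K=M_\alpha^2KB_\alpha^+$, so $KQ$ is hermitian for
all real $m$ and $r$.

Thus, for a field with values in $W$ and $g=0$, the Lagrangian
\begin{equation}
{\cal L}=\langle\chi|KQ|\chi\rangle
\label{L}
\end{equation}
is real and invariant, up to total derivatives, under
$\delta|\chi\rangle=Q|\xi\rangle$. The parameter has $g=-1$ and is
itself defined up to $Q|\xi^{(1)}\rangle$, and so on. This sequence
stops at $g=-k$ or earlier, whatever the lengths of the rows. The
equation of motion is $KQ|\chi\rangle=0$.

\section{Explicit form of the Lagrangian}\label{coef}

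We now pass from $\chi$ to $\phi$. For this we need the operator
$\beta$ of (\ref{piB}) and the scalar product
$\langle J\phi|J\phi'\rangle$. In this calculation $\phi$ is any
primary state of type $\lambda$ and total type $Y$, and $J$ is the
inverse of (\ref{iso}). All products run over $\alpha\in Y/\lambda$.

Represent $\phi$ by the symmetric tensor
$v=b_{i_1}\cdots b_{i_\ell}\phi$ in
${\mathbb S}_\lambda\otimes({\mathbb C}^k)^{\otimes\ell}$. Let $s_a$
exchange the slots $a$ and $a+1$, and let $y_1$ be $\Omega$ acting on
the first slot. Put $y_{a+1}=s_ay_as_a+s_a$. These are the
Jucys--Murphy operators (see e.g.\ \cite{AS}). They commute with each
other, and $s_a$ commutes with $y_{a'}$ for $a'\neq a,a+1$. If the
slots are attached to ${\mathbb S}_\lambda$ one by one, $y_a$ equals
$c(\square)$ of the box added at step $a$. Symmetric functions of the
$y_a$ therefore act on $v$ as the same functions of the $c_\alpha$.

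For $\rho_a=(x+y_a)^{-1}$ the defining relation reads
$s_a\rho_a=\rho_{a+1}s_a+\rho_a\rho_{a+1}$. Since $v$ is symmetric,
induction gives
$s_{a-1}\cdots s_1\rho_1v=\rho_a\prod_{a'<a}(1+\rho_{a'})v$. The sum
over $a$ telescopes:
\begin{equation}
v+\ell\,{\rm Sym}\,(\rho_1v)=\prod_{a=1}^\ell(1+\rho_a)\,v .
\label{JM}
\end{equation}
At $x=0$ the left-hand side represents $\beta\phi$. Hence $\beta$ is
the number $\beta_\lambda$ of (\ref{main}).

The same argument can be started from the last slot. Write
$b_i\phi=\sum_\alpha b_i^{(\alpha)}\phi$, where the total type of
$b_i^{(\alpha)}\phi$ is $Y$ without the bottom box of column $\alpha$.
Only boxes of $Y/\lambda$ which end a row occur in this sum. The
Pieri rule has no multiplicities, so
$b_i^+b_i^{(\alpha)}\phi=u_\alpha\phi$ with some numbers $u_\alpha$.
The substitution $y_a\to-y_{\ell+1-a}$, $s_a\to s_{\ell-a}$ preserves
the relations used above and turns (\ref{JM}) into
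\begin{equation}
f(x)\equiv1+\sum_\alpha\frac{u_\alpha}{x-c_\alpha}
=\prod_\alpha\Bigl(1+\frac1{x-c_\alpha}\Bigr).
\label{f}
\end{equation}
Put $\zeta=f(-\frac12)$. As $c_\alpha\geq\frac12$, we have
$0\leq\zeta<1$. The residues of $f(x)f(-1-x)/(x+\frac12)$ add up to
one, which gives
\begin{equation}
\zeta^2+\sum_\alpha\frac{2u_\alpha f(-1-c_\alpha)}{c_\alpha+\frac12}=1 .
\label{res}
\end{equation}

Let us prove by induction on $\ell$ that
\begin{equation}
\langle J\phi|J\phi'\rangle=N\langle\phi|\phi'\rangle,\qquad
N=\prod_{\alpha\leq\alpha'}\Bigl(1+\frac1{c_\alpha+c_{\alpha'}}\Bigr).
\label{N}
\end{equation}
For $\ell=0$ we have $J\phi=\phi$. For $\ell>0$ let $\chi=J\phi$. Then
$T_j\Gamma\chi=2b_j\chi$, and $b_j\chi=Jb_j\phi$ is annihilated by all
$T_i$. We apply (\ref{Omega}) to the set $T_i$, for which $c_\alpha$
is replaced by $c_\alpha+\frac12$. This gives the orthogonal
decomposition
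\begin{equation}
\Gamma\chi=\hat\chi+\sum_\alpha
\frac{T_i^+b_i^{(\alpha)}\chi}{c_\alpha+\frac12},
\qquad T_i\hat\chi=0 .
\label{dec}
\end{equation}
Since $\pi T_i^+=\Gamma b_i^+\pi$, equation (\ref{f}) shows that
$\pi\hat\chi=\zeta\Gamma\phi$, that is, $\hat\chi=\zeta J\Gamma\phi$.
By the induction hypothesis, (\ref{N}) holds for the states
$b_i^{(\alpha)}\phi$ with $N$ replaced by $Nf(-1-c_\alpha)$. We take
the scalar product of two decompositions (\ref{dec}) and use
$\Gamma^2=1$, (\ref{Omega}) and (\ref{res}):
\begin{equation}
\langle J\phi|J\phi'\rangle
=\zeta^2\langle J\Gamma\phi|J\Gamma\phi'\rangle
+(1-\zeta^2)N\langle\phi|\phi'\rangle .
\end{equation}
The same relation holds for $\Gamma\phi,\Gamma\phi'$. Applying it
twice, we find that the difference of the two sides of (\ref{N}) is
equal to $\zeta^4$ times itself. It therefore vanishes.

The product $KN$ is the number $\cK_\lambda$ of (\ref{main}). Let
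$\cK$ and $\beta$ act on $V_\lambda$ as $\cK_\lambda$ and
$\beta_\lambda$. By (\ref{piB}) and (\ref{N}), the Lagrangian
(\ref{L}) and its gauge transformations become
\begin{gather}
{\cal L}=\langle\phi|\,\cK\,(\Lambda\cdot p+m\beta\,q\Gamma)
+\cK\,\eta_ib_i^++\eta_i^+b_i\,\cK\,|\phi\rangle ,
\label{Lphi}\\
\delta|\phi\rangle=Q|\xi\rangle,\qquad
Q=\Lambda\cdot p+m\beta\,\pi q\Gamma+d+\cK^{-1}\pi d^+\cK .
\label{Qphi}
\end{gather}
Here $\phi$ and $\xi$ take values in $V$ and have $g=0$ and $g=-1$.
The last term of $Q$ contains only the ratios
$\cK_{\lambda-\square}/\cK_\lambda$. These are polynomials in $m^2$
and $r$, and they are understood as such when $\cK$ has zeros.

The constraint $t_i\phi=0$ is easily solved. Apply (\ref{iso}) to the
set $t^{(1)}_i$, with $t_i'=t_i^{(3)}$. It shows that the space $P$ of
$b$-independent states annihilated by $t_i$ is
\begin{equation}
P\cong\{\mbox{$\gamma$-traceless spin-tensors}\}\otimes G .
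\label{P}
\end{equation}
The isomorphism takes the $\gamma$-traceless part of each component.
It commutes with the Lorentz algebra, with $gl(k)$ and with all
$\eta_i$.

\section{Reduction to the equations of an irreducible field}\label{red}

In this section we prove the following two statements.

\medskip\noindent
{\bf I.} {\it If all $M_\alpha^2\neq0$, then in any open region the
smooth solutions of the equations of motion of {\rm(\ref{Lphi})},
taken modulo the gauge transformations {\rm(\ref{Qphi})}, form the
space $\Sol(Y,m)$.}

\medskip\noindent
{\bf II.} {\it Let $r>0$ and $m=\pm\sqrt r\,c_\alpha$. Put
$h=h_\alpha$ and $\tau=n_h-\alpha+1$, and let $Y'$ be $Y$ with $\tau$
boxes deleted from row $h$. Then {\rm(\ref{Lphi})} contains only the
fields with $\alpha\notin Y/\lambda$. In the class of formal power
series at any point, its solutions modulo gauge transformations form
the space
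\begin{equation}
\Sol(Y,m)\big/\,{\cal G}\Sol(Y',m'),\qquad
m'=\pm\sqrt r\,(c_\alpha+\tau),
\label{quot}
\end{equation}
where ${\cal G}$ is a covariant differential operator of order $\tau$.}

\medskip
The only real values of $m,r$ not covered are $m=r=0$. They are
treated together with II.

We begin with I. The equation of motion is $Q\phi=0$, so we need the
cohomology $H^0(V)$ of $Q$ at ghost number zero. Let $P_0\subset P$ be
the states without $\cP^+$, that is, those annihilated by all
$\eta_i$. By (\ref{P}),
\begin{equation}
P\cong P_0\otimes\textstyle\bigwedge(\cP_1^+,\ldots,\cP_k^+),
\label{free}
\end{equation}
with $\eta_i$ acting as $\partial/\partial\cP_i^+$. Hence $d$ is the
Koszul differential in the variables $b_i^+,\cP_i^+$. Its cohomology
on $V$ is the subspace $V^0=V\cap P_0$.

If $\phi\in P_0$, then also $q\Gamma\phi\in P_0$. So $V^0$ is a
subcomplex, and on it
\begin{equation}
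Q=\eta_i^+\,a_i\cdot p+q\,(\Gamma\cdot p+m\Gamma).
\label{Q0}
\end{equation}
The operator $d$ raises $\ell$ by one, and the other terms of $Q$ do
not raise it. In the quotient $V/V^0$ the component of highest $\ell$
of a $Q$-closed field is $d$-closed, hence $d$-exact. It can be
removed by adding a $Q$-exact field, and after finitely many such
algebraic steps nothing is left. Therefore $H(V)=H(V^0)$. The space
$V^0$ has no states with $g<0$, and its states with $g=0$ are the
$\gamma$-traceless spin-tensors of shape $Y$. For them (\ref{Q0})
gives exactly (\ref{Fierz}). This proves I, and it shows that
$H^0(V)=\Sol(Y,m)$ for every $m$.

For II we need an auxiliary fact about flat space.

\medskip\noindent
$(*)$ {\it On polynomials in $x$ with values in $P_0$, the operator
$\Lambda\cdot\partial=\eta_i^+a_i\cdot\partial+q\,\Gamma\cdot\partial$
has cohomology only at $g=0$.}

\medskip
To prove it, regard $x^\mu,\partial^\mu$ as one more family of
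oscillators. The space ${\cal F}$ of spinor-valued polynomials in
$x^\mu,a_i^{\mu+}$ is then a representation of $osp(1|2k+2)$ with
$w=D$. For it condition (\ref{w}) is just (\ref{range}), so ${\cal F}$
is cofree over the corresponding subalgebra $\hat{\mathfrak u}$. The
operators $\Gamma\cdot\partial$, $a_i\cdot\partial$ and $\partial^2$
span an ideal of $\hat{\mathfrak u}$, and the quotient is
$\mathfrak u$. The enveloping algebra of this ideal is the polynomial
ring in $\Gamma\cdot\partial$ and $a_i\cdot\partial$.

Before the constraints $t_i$ are imposed, the complex in $(*)$ is the
Koszul complex of these $k+1$ commuting operators. By cofreeness it is
exact for $g>0$, and its cohomology at $g=0$ is cofree over
$\mathfrak u$. Each of its terms is also cofree for
$t_i=t_i^{(1)}+t_i^{(3)}$, by Section~\ref{rep}. The graded dual of
this complex is thus a free resolution of a free
$U(\mathfrak u)$-module, and it splits. Exactness therefore survives
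the restriction to the kernel of the $t_i$. This proves $(*)$. It
holds for each type and each value of $\varepsilon$ separately.

We shall also use the following remark. In normal coordinates a
covariant operator $\Lambda\cdot p+(\mbox{algebraic terms})$ equals
$-i\Lambda\cdot\partial$ plus terms which do not lower the degree in
$x$. Suppose that it is nilpotent, and that $\Lambda\cdot\partial$ has
no polynomial cohomology at some $g$. Then the full operator has no
cohomology at that $g$ on formal series, because a closed series can
be removed order by order.

Now let $M_\alpha^2=0$. The other $M_{\alpha'}^2$ are nonzero, since
the numbers $c_{\alpha'}$ are positive and distinct. The kernel of
$\cK$ is
\begin{equation}
U=\bigoplus_{\lambda:\ \alpha\in Y/\lambda}V_\lambda
=\bigoplus_{\lambda\subset Y'}V_\lambda .
\end{equation}
Only $B_\alpha^+$ could lead out of $U$, and its coefficient in
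(\ref{Q}) vanishes. So $U$ is a subcomplex. The Lagrangian is defined
on $V/U$, where $\cK$ is invertible, and we have to find $H^0(V/U)$.

Let $U^0$ be the states of $V_{Y'}$ without $\cP^+$. On $V_{Y'}$ the
only nonzero raising operator is $B_\alpha^+$. Hence $U^0$ is a
subcomplex, on which $Q$ has the form (\ref{Q0}) with the mass
\begin{equation}
m\beta_{Y'}=m\,\frac{c_\alpha+\tau}{c_\alpha}=m' .
\end{equation}
Thus $H^0(U^0)=\Sol(Y',m')$, and $H^1(U^0)=0$ by $(*)$.

We claim that $U/U^0$ has no cohomology at $g\geq0$. The space $V$
consists of the $gl(k)$ invariants with $\varepsilon=1$ in
$P\otimes{\cal N}$, where
${\cal N}={\mathbb C}[b^+]\otimes{\mathbb S}_Y^*$ and the constant
shift in $E_{ij}$ is omitted. The subspace $U$ corresponds to the sum
${\cal N}'$ of the components ${\mathbb S}_\lambda^*$ of ${\cal N}$
with $\lambda_h<\alpha$. We use a lemma of Olver, in the form given in
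\cite[Sect.~2.1]{SW}: in ${\mathbb C}[b^+]\otimes{\mathbb S}_\kappa$,
the ${\mathbb C}[b^+]$-submodule generated by a component
${\mathbb S}_{\kappa'}$ contains every component
${\mathbb S}_{\kappa''}$ with $\kappa''\supset\kappa'$. Up to a power
of the determinant, ${\cal N}$ has this form. So ${\cal N}'$ is
generated by its component ${\mathbb S}_{Y'}^*$.

By (\ref{free}), the cohomology of $d$ on $U$ consists of the
invariants in
\begin{equation}
\bigoplus_{s\geq0}P_0\otimes
{\rm Tor}_s^{{\mathbb C}[b^+]}({\cal N}',{\mathbb C}),
\label{Tor}
\end{equation}
where $s$ is the degree in $\cP^+$. We have just shown that
${\rm Tor}_0={\mathbb S}_{Y'}^*$, so the term $s=0$ is $U^0$. Only the
terms $s\geq1$ remain for $U/U^0$.

In the spectral sequence of the finite filtration by $\ell$, the next
differential is induced by $\Lambda\cdot p+mB^0$. The operators
$\Lambda^\mu$ anticommute with all $\eta_i$. Hence in (\ref{free})
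they do not raise $s$, and their part which preserves $s$ is, up to a
sign, their action on $P_0$. By $(*)$, the term $s$ of (\ref{Tor}) can
contribute to the cohomology of $\Lambda\cdot\partial$ only at
$g=-s\leq-1$. Together with the remark above, this proves the claim.

It follows that $H^1(U)=0$, and that $\Sol(Y',m')$ is mapped onto
$H^0(U)$. The exact sequence
\begin{equation}
H^0(U)\longrightarrow H^0(V)\longrightarrow H^0(V/U)
\longrightarrow H^1(U)=0
\end{equation}
now gives (\ref{quot}). The operator ${\cal G}$ is the reduction of a
closed field of $U^0$ to $V^0$, as in the proof of I. Each step of the
reduction removes a factor $b^+$ and adds at most one derivative. Up
to terms with fewer derivatives and the equations for the parameter,
$Q$ acts in these steps as $\eta_i(b_i^++a_i^+\cdot p)$. So the
leading term of ${\cal G}$ is the substitution
$b_i^+\to-a_i^+\cdot p$, that is, $\tau$ gradients projected on the
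shape $Y$. This proves II.

For $m=r=0$ the same proof applies with
$U=\bigoplus_{\lambda\neq Y}V_\lambda$. Then $Y'$ runs over all
diagrams $Y-\square$, and we recover the flat massless field with all
its gauge parameters.

Let us compare II with what is known about AdS representations. For
$m>0$ the lowest energy is $E_0=m/\sqrt r+(D-1)/2$ \cite{M98}. At the
critical masses this gives
\begin{equation}
E_0=s_h-h-\tau+D-1,\qquad 1\leq\tau\leq n_h-n_{h+1},
\end{equation}
where $n_{k+1}=0$. For $\tau=1$ these are the massless values found in
\cite{M98}. For $\tau>1$ the field is partially massless of depth
$\tau$. All $\cK_\lambda$ are nonnegative if and only if
$m^2\geq rc_{n_1}^2$, which is the unitarity bound of \cite{M98}.

The flat limit can be read off from (\ref{Lphi}). We put
$m=\sqrt r\,c_\alpha$ and rescale each remaining field by
$|\cK_\lambda|^{-1/2}$. The mass and mixing terms are then
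proportional to $\sqrt r$, and for $r\to0$
\begin{equation}
{\cal L}\ \longrightarrow\sum_{\lambda:\ \alpha\notin Y/\lambda}
(-1)^{\#\{\alpha'\in Y/\lambda:\ \alpha'>\alpha\}}\,
\langle\phi_\lambda|\Lambda\cdot p|\phi_\lambda\rangle .
\label{BMV}
\end{equation}
All signs are positive exactly when $\alpha=n_1$. In that case the
upper rectangular block of $Y$ stays intact, and boxes are deleted
from the other blocks in all allowed ways. This is the pattern
conjectured by Brink, Metsaev and Vasiliev \cite{BMV} and derived for
bosonic equations of motion in \cite{BIS}.

\section{Examples}\label{ex}

For a single row the constraint $t\phi=0$ at $g=0$ is solved by
\begin{equation}
\phi_\lambda=(b^+)^\ell\Bigl(1-q\cP^+t^{(1)}
+\tfrac12\eta^+\cP^+(t^{(1)})^2\Bigr)\psi,\qquad (t^{(1)})^3\psi=0,
\end{equation}
where $\psi$ contains no ghosts and no $b^+$. So each $\phi_\lambda$
is a Fang--Fronsdal field. For $m=r=0$ only $\ell=0$ survives, and we
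return to the field described in \cite{BKP}.

Spin $3/2$ allows a direct check of (\ref{main}). Here $c_1=(D-2)/2$.
The fields are $\psi_\mu$ and a spinor $\theta$, the coefficient of
$b^+$. With antisymmetrized products of the $\Gamma^\mu$, the
equations of motion of (\ref{Lphi}) are
\begin{equation}
\Gamma^{\mu\rho\nu}p_\rho\psi_\nu-m\Gamma\Gamma^{\mu\nu}\psi_\nu
=\cK\,\Gamma^\mu\theta,\qquad
\cK\bigl[(\Gamma\cdot p+m\beta\Gamma)\theta-\Gamma\cdot\psi\bigr]=0,
\end{equation}
where $\cK$ and $\beta$ refer to the empty diagram. The gauge
transformations are
\begin{equation}
\delta\psi_\mu=p_\mu\xi+\frac{m}{D-2}\,\Gamma_\mu\Gamma\xi,\qquad
\delta\theta=\xi .
\end{equation}
Using
$\Gamma^{\mu\rho\nu}p_\rho p_\nu\xi=-\frac r4(D-1)(D-2)\Gamma^\mu\xi$,
one finds that the two equations are invariant for
\begin{equation}
\cK=\frac{D-1}{D-2}\Bigl(m^2-\frac r4(D-2)^2\Bigr),\qquad
\beta=\frac D{D-2},
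\end{equation}
in agreement with (\ref{main}).

As an example with three rows we take spin $(5/2,3/2,3/2)$, that is,
$Y=(2,1,1)$ and $D\geq7$. Then
\begin{equation}
M_1^2=m^2-\frac r4(D-6)^2,\qquad M_2^2=m^2-\frac r4D^2 .
\end{equation}
There are four fields, with the following coefficients.
\begin{equation*}
\renewcommand{\arraystretch}{2.1}
\begin{array}{|c|c|c|}\hline
\lambda&\cK_\lambda&\beta_\lambda\\ \hline
(2,1,1)&1&1\\
(2,1,0)&\dfrac{D-5}{D-6}\,M_1^2&\dfrac{D-4}{D-6}\\
(1,1,1)&\dfrac{D+1}{D}\,M_2^2&\dfrac{D+2}{D}\\
(1,1,0)&\dfrac{(D-5)(D+1)(D-2)}{(D-6)D(D-3)}\,M_1^2M_2^2&
\dfrac{(D-4)(D+2)}{(D-6)D}\\[2mm] \hline
\end{array}
\end{equation*}
The Lagrangian is
\begin{align}
{\cal L}={}&\sum_\lambda\cK_\lambda
\langle\phi_\lambda|\Lambda\cdot p+m\beta_\lambda q\Gamma|\phi_\lambda\rangle
+\Bigl[\cK_{210}\langle\phi_{210}|d|\phi_{211}\rangle
+\cK_{111}\langle\phi_{111}|d|\phi_{211}\rangle\nonumber\\
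&+\cK_{110}\langle\phi_{110}|d|\phi_{210}+\phi_{111}\rangle
+{\rm c.c.}\Bigr].
\end{align}
At $M_2^2=0$ only $\phi_{211}$ and $\phi_{210}$ remain, with
$\cK_{210}=3r(D-3)(D-5)/(D-6)>0$. This is the massless field on the
unitarity bound, and its gauge parameter in (\ref{quot}) has the shape
$(1,1,1)$. At $M_1^2=0$ the fields $\phi_{211}$ and $\phi_{111}$
remain, with kinetic terms of opposite signs. This is the second
massless field, whose gauge parameter has the shape $(2,1)$.

\section{Summary}

We have extended the BRST construction of fermionic higher spin
Lagrangians to arbitrary Young diagrams, real masses and constant
curvature. The main results are the Lagrangian (\ref{Lphi}), its gauge
transformations (\ref{Qphi}) and the coefficients (\ref{main}). The
same formulas cover massive, massless and partially massless fields,
as shown by statements I and II of Section~\ref{red}. They also give
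the flat limit (\ref{BMV}) at the level of the Lagrangian.

Some limitations should be noted. Unlike the fields of \cite{BKP},
ours obey algebraic constraints, although (\ref{P}) solves them in
terms of ordinary $\gamma$-traceless spin-tensors. Statement II is
local and formal. We have not studied boundary conditions or the
positivity of the norm on the space of solutions. In de Sitter space
the critical masses are imaginary. The operator $Q$ remains nilpotent
there, but the Lagrangian (\ref{Lphi}) is no longer real.

It would be natural to look for the analogue of (\ref{A2}) for bosons,
which could solve the equations of \cite{M26} for arbitrary diagrams.
Other possible applications are mixed symmetry supermultiplets and
cubic vertices in AdS space.

\begin{thebibliography}{99}

\bibitem{FF} J.~Fang, C.~Fronsdal, Phys. Rev. D18 (1978) 3630;
Phys. Rev. D22 (1980) 1361.

\bibitem{BKP} I.L.~Buchbinder, V.A.~Krykhtin, A.~Pashnev,
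hep-th/0410215.

\bibitem{flat} A.~Campoleoni, D.~Francia, J.~Mourad, A.~Sagnotti,
arXiv:0904.4447; E.D.~Skvortsov, Yu.M.~Zinoviev, arXiv:1007.4944;
A.A.~Reshetnyak, arXiv:1211.1273.

\bibitem{constr} A.A.~Reshetnyak, arXiv:1803.04678; K.~Alkalaev,
A.~Chekmenev, M.~Grigoriev, arXiv:1808.09385; A.~Chekmenev,
arXiv:1912.12079.

\bibitem{M98} R.R.~Metsaev, Phys. Lett. B419 (1998) 49,
hep-th/9802097.

\bibitem{M06} R.R.~Metsaev, hep-th/0609029.

\bibitem{BKR} I.L.~Buchbinder, V.A.~Krykhtin, A.A.~Reshetnyak,
hep-th/0703049.

\bibitem{Rys} I.L.~Buchbinder, V.A.~Krykhtin, L.L.~Ryskina,
arXiv:0902.1471.

\bibitem{Z} Yu.M.~Zinoviev, arXiv:0904.0549.

\bibitem{nonlin} A.A.~Reshetnyak, arXiv:0812.2329; A.~Reshetnyak,
P.~Moshin, arXiv:2305.00142.

\bibitem{ASV} K.B.~Alkalaev, O.V.~Shaynkman, M.A.~Vasiliev,
hep-th/0311164; hep-th/0501108.

\bibitem{BS} T.~Biswas, W.~Siegel, hep-th/0203115.

\bibitem{AG} K.~Alkalaev, M.~Grigoriev, arXiv:1105.6111.

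\bibitem{BBGG} X.~Bekaert, N.~Boulanger, M.~Grigoriev, Y.~Goncharov,
arXiv:2305.02892.

\bibitem{M26} R.R.~Metsaev, arXiv:2607.02495.

\bibitem{ST} A.~Sagnotti, M.~Tsulaia, hep-th/0311257.

\bibitem{LS} R.~L\'avi\v{c}ka, V.~Sou\v{c}ek, {\it Fischer
decomposition for spinor valued polynomials in several variables},
arXiv:1708.01426.

\bibitem{AS} T.~Arakawa, T.~Suzuki, J. Algebra 209 (1998) 288.

\bibitem{SW} S.V.~Sam, J.~Weyman, {\it Pieri resolutions for classical
groups}, arXiv:0907.4505.

\bibitem{BMV} L.~Brink, R.R.~Metsaev, M.A.~Vasiliev, hep-th/0005136.

\bibitem{BIS} N.~Boulanger, C.~Iazeolla, P.~Sundell, arXiv:0812.3615;
arXiv:0812.4438.

\end{thebibliography}
\end{document}
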